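\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\def\M{\mathcal{M}}
\def\G{\mathcal{G}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\d{\,\mathrm{d}}
\def\IG{I_{\mathrm{G}}}
\def\Th{\breve{\Theta}}
\def\Ric{\mathrm{Ric}}
\def\dv{\operatorname{div}_{\nu}}
\def\1{\mathbf{1}}

\begin{document}
\title[Large Deviations for Isoperimetry without Curvature]{Large Deviations Principle for Isoperimetry without Curvature Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_n$ be the isoperimetric profile of the $n$-th power of a weighted Riemannian manifold. Under nonnegative Bakry--\'Emery curvature, Yu proved that $I_n(e^{-n\alpha})/(e^{-n\alpha}\sqrt n)$ converges to the square root of the optimal function in the nonlinear log-Sobolev inequality. We give a necessary and sufficient condition for this principle on an arbitrary complete manifold with a positive continuous density: two constants of a single factor, one isoperimetric and one log-Sobolev, must agree. The condition holds on every compact manifold, and whenever the curvature is at least $-o(r^2)$ at distance $r$. This growth rate is optimal, since with curvature at least $-\epsilon(1+r^2)$ the limit can fail to exist for every $\alpha>0$. On compact manifolds with $C^2$ density we show that the convergence is eventually from below, with an error of exact order $(\ln n)/n$. We also compute the dimension-free small-volume isoperimetric constant of every weighted manifold.
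\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Exponentially small sets in a high-dimensional product have an isoperimetric behavior that can often be read off from one factor. Yu \cite{Yu1,Yu2} described this behavior exactly for nonnegatively curved factors. We ask for which factors his description is correct, and how accurate it is.

Throughout, $(\M,g)$ is a smooth complete connected Riemannian manifold of dimension $k\ge1$, without boundary and with distance $d$. The probability measure $\nu=e^{-V}\mathrm{vol}$ has a \emph{continuous} potential $V:\M\to\R$. We call $(\M,\nu)$ a weighted manifold. The power $\M^n$ carries the product Riemannian metric and the measure $\nu_n=\nu^{\otimes n}$. For Borel $A\subseteq\M^n$, put $A^r=\{x:d(x,A)\le r\}$ and
\[
\nu_n^+(A)=\liminf_{r\downarrow0}\frac{\nu_n(A^r)-\nu_n(A)}{r},\qquad
I_n(a)=\inf_{\nu_n(A)=a}\nu_n^+(A).
\]
The profile $I_n$ is non-increasing in $n$, and $I_{\inf}$ denotes its limit. The profile $\IG$ of the standard Gaussian measure satisfies $\IG(a)\sim a\sqrt{2\ln(1/a)}$ as $a\to0$. We write
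\[
h_n(L)=\frac{I_n(e^{-L})}{e^{-L}},\qquad
\underline\Lambda(\alpha)=\liminf_{n\to\infty}\frac{h_n(n\alpha)}{\sqrt n},\qquad
\overline\Lambda(\alpha)=\limsup_{n\to\infty}\frac{h_n(n\alpha)}{\sqrt n},
\]
and $\Lambda(\alpha)$ for the limit when it exists.

A \emph{density} is a probability density with respect to $\nu$. Its entropy and Fisher information are
\[
D(\rho)=\int\rho\ln\rho\d\nu,\qquad I(\rho)=4\int|\nabla\sqrt\rho|^2\d\nu,
\]
with $I(\rho)=\infty$ if $\sqrt\rho\notin W^{1,2}(\nu)$. Let $\Th$ be the lower convex envelope of $\Theta(\alpha)=\inf\{I(\rho):D(\rho)\ge\alpha\}$. It is the best convex function in the nonlinear log-Sobolev inequality $\Th(D)\le I$. It is finite, continuous and non-decreasing on $[0,\infty)$, and $\Th(0)=0$. We use its conjugate and its extreme slopes:
\[
b(\lambda)=\sup_{\alpha\ge0}\{\lambda\alpha-\Th(\alpha)\}=\sup_{I(\rho)<\infty}\{\lambda D(\rho)-I(\rho)\},\qquad\lambda\ge0,
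\]
\[
K_{LS}=\lim_{\alpha\downarrow0}\frac{\Th(\alpha)}{2\alpha},\qquad K_{LS}^+=\lim_{\alpha\to\infty}\frac{\Th(\alpha)}{2\alpha}.
\]
Thus $K_{LS}$ is the usual log-Sobolev constant.

The \emph{large deviations principle for isoperimetry} is the identity
\begin{equation}\label{eq:LDP}
\Lambda(\alpha)=\sqrt{\Th(\alpha)}\qquad\text{for all }\alpha>0.
\end{equation}
It was proved in \cite[Theorem 1]{Yu1} for $V\in C^2$ and $\Ric_V:=\Ric_g+\mathrm{Hess}\,V\ge0$, with an additional hypothesis in the case of Gaussian-like tails. That additional hypothesis was removed in \cite{Yu2}, where $\Ric_V\ge0$ is still assumed.

\subsection{Main Results}

\subsubsection{Large Deviations Principle}

Besides $\Th$, only one number matters. It is the small-volume isoperimetric constant of a single factor,
\[
K_*:=\liminf_{a\downarrow0}\frac{I_1(a)^2}{2a^2\ln(1/a)}\in[0,\infty].
\]

\begin{condition}[Matching Constants]\label{cond:match}
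$K_*=K_{LS}^+$, the value $\infty$ being allowed.
\end{condition}

Let $\Theta_*(\alpha)=\sup\{\lambda\alpha-b(\lambda):\lambda\in[0,\infty),\ \lambda\le2K_*\}$. This is the largest convex minorant of $\Th$ with slopes in $[0,2K_*]$. It equals $\Th(\alpha)$ whenever $\Th$ has a subgradient at $\alpha$ that is at most $2K_*$.

\begin{thm}[Criterion for the Large Deviations Principle]\label{thm:main}
The following hold for every weighted manifold.
\begin{enumerate}
\item We have $K_*\le K_{LS}^+$, and for every $\alpha>0$,
\[
\Theta_*(\alpha)\le\underline\Lambda(\alpha)^2\le2K_*\alpha,\qquad\overline\Lambda(\alpha)^2\le\Th(\alpha).
\]
\item The principle \eqref{eq:LDP} holds if and only if Condition \ref{cond:match} holds.
\item If $K_*\le K_{LS}$, then $\underline\Lambda(\alpha)^2=2K_*\alpha$ for every $\alpha>0$.
\end{enumerate}
\end{thm}

Curvature is therefore only a means of checking Condition \ref{cond:match}. The next result determines how much of it is needed.

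\begin{condition}[Subquadratic Negative Curvature]\label{cond:curv}
$\M$ is oriented, $V\in C^2(\M)$, and for some $x_0\in\M$ we have $\Ric_V\ge-o(R^2)\,g$ on the ball $B_R(x_0)$ as $R\to\infty$.
\end{condition}

\begin{thm}[Optimal Curvature Threshold]\label{thm:curv}
\leavevmode
\begin{enumerate}
\item If $\M$ is compact, or if Condition \ref{cond:curv} holds, then Condition \ref{cond:match} and \eqref{eq:LDP} hold.
\item For every $\epsilon>0$ there is a smooth potential $V$ on $\R$, differing from a Gaussian potential by a bounded function, such that $V''(x)\ge-\epsilon(1+x^2)$ and
\[
\underline\Lambda(\alpha)<\overline\Lambda(\alpha)\qquad\text{for every }\alpha>0.
\]
\end{enumerate}
\end{thm}

\begin{example}[Nonconvex Potentials]
The principle \eqref{eq:LDP} holds on closed hyperbolic manifolds. It also holds for every $C^2$ potential on $\R^k$ whose Hessian is bounded below, such as $V(x)=|x|^4-|x|^2+\mathrm{const}$. The property $K_*=\infty$ implies Condition \ref{cond:match} and survives bounded changes of $V$. Hence \eqref{eq:LDP} holds on $\R$ for $V(x)=|x|^p+W(x)$ with $p>2$ and any bounded continuous $W$. Statement 2 of Theorem \ref{thm:curv} shows that this is false for $p=2$.
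\end{example}

\subsubsection{Rate of Convergence}

When $\Ric_V\ge0$, optimizing the finite-dimensional bound of \cite{Yu2} gives $h_n(n\alpha)^2\ge n\Th(\alpha)-O(\sqrt{n\ln n})$. On compact manifolds we find the true order of the error.

\begin{thm}[Logarithmic Correction]\label{thm:rate}
Suppose that $\M$ is compact and $V\in C^2(\M)$.
\begin{enumerate}
\item For every $\lambda>0$ there is $C$ such that, for all $n\ge1$ and $L\ge0$,
\[
h_n(L)^2\ge\lambda L-nb(\lambda)-C\ln(L+2).
\]
\item Let $\alpha>0$ and let $\lambda$ be a subgradient of $\Th$ at $\alpha$. Then $\lambda>0$, and there is $C$ such that, for all $n\ge2$,
\[
-C\ln n\le h_n(n\alpha)^2-n\Th(\alpha)\le-\frac\lambda2\ln n+C.
\]
\end{enumerate}
In particular, $\sqrt{\Th(\alpha)}-h_n(n\alpha)/\sqrt n$ lies between two positive multiples of $(\ln n)/n$ for large $n$.
\end{thm}

\subsubsection{Comparison of Constants}

Three asymptotic isoperimetric constants were introduced in \cite{Yu1}:
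\[
K_{IS}^-=\liminf_{a\downarrow0}\frac{I_{\inf}(a)^2}{\IG(a)^2},\qquad
K_{IS}=\inf_{\alpha>0}\frac{\underline\Lambda(\alpha)^2}{2\alpha},\qquad
K_{IS}^+=\inf_{n\ge1}\liminf_{a\downarrow0}\frac{I_n(a)^2}{\IG(a)^2}.
\]
Problem 1 of that paper asks whether $K_{IS}^-=K_{LS}$ when $\Ric_V\ge0$, and \cite{Yu2} answers it affirmatively. The general formula is as follows.

\begin{thm}[Small-Volume Constants]\label{thm:const}
For every weighted manifold,
\[
K_{IS}^-=K_{IS}=\min\{K_{LS},K_*\},\qquad K_{IS}^+=K_*.
\]
If $K_*\ge K_{LS}$, as happens under Condition \ref{cond:match}, then $I_{\inf}(a)/\IG(a)\to\sqrt{K_{LS}}$ as $a\to0$. In that case also $I_n(a_n)/\IG(a_n)\to\sqrt{K_{LS}}$ whenever $a_n\to0$ and $\ln(1/a_n)=o(n)$.
\end{thm}

The inequality $K_{LS}^+\le K_{IS}^+$ was obtained in \cite[Theorem 3]{Yu1} as a consequence of \eqref{eq:LDP}. By Theorems \ref{thm:main} and \ref{thm:const}, it is equivalent to \eqref{eq:LDP}. Two finer questions are not settled here.

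\begin{problem}
Is the coefficient $-\lambda/2$ in Theorem \ref{thm:rate} exact? The same coefficient is exact for the Gaussian measure.
\end{problem}

\begin{problem}
If $K_{LS}<K_*<K_{LS}^+$, what is $\underline\Lambda(\alpha)$ at the points where $\Theta_*(\alpha)<\Th(\alpha)$?
\end{problem}

\subsection{Related Works}

\begin{itemize}
\item \textbf{Isoperimetry in Products}
\end{itemize}
The closest works are \cite{Yu1,Yu2}. They also treat nonsmooth limits of nonnegatively curved spaces, which we do not consider. Their lower bounds apply a comparison theorem to minimizers in $\M^n$. Ours use Bobkov's induction on the dimension \cite{Bob}, together with the functional form of Gaussian-type isoperimetry due to Barthe and Maurey \cite{BM}. A functional similar to ours is studied near constant functions in \cite{Yu3}, for the different purpose of finding the profile near Gaussian contact points. Our upper bounds refine the coarea argument with typical sets from \cite[Section 6]{Yu1}. The term $-\frac\lambda2\ln n$ comes from the prefactor $n^{-1/2}$ of Bahadur and Rao \cite{BR}.

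\begin{itemize}
\item \textbf{Log-Sobolev Inequalities and Curvature}
\end{itemize}
Under a constant lower curvature bound, log-Sobolev inequalities imply Gaussian-type isoperimetry with a loss in the constant; see Ledoux \cite{Led} and Bakry and Ledoux \cite{BL}. It is classical that narrow necks obstruct such implications in general, and our counterexample is of this kind. To verify Condition \ref{cond:match} we use the geometric method of Gromov and Morgan \cite{Mor}, as developed by E.~Milman \cite{Mil}. We combine it with a truncated form of the exponential test function in \cite{Yu2}.

\subsection{Proof Idea and Paper Organization}

Adding one coordinate to a set with perimeter-to-volume ratio $s$ leads to the functional
\[
\int\sqrt{\rho^2(s^2-\lambda\ln\rho)_++|\nabla\rho|^2}\d\nu .
\]
For fixed $\rho$ and large $s$, it equals $s+(I(\rho)-\lambda D(\rho))/(2s)$ up to smaller terms. We need a lower bound of this form that is uniform in $\rho$. Uniformity can fail through mass escaping to high values of $\rho$, and the inequality $\lambda<2K_*$ prevents this.

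Section \ref{sec:one} proves the uniform bound, and Section \ref{sec:tensor} tensorizes it. Section \ref{sec:upper} gives the upper bounds. These require a device for adjusting volumes, because $I_n(a)/a$ need not be monotone. Theorems \ref{thm:main} and \ref{thm:const} are deduced in Section \ref{sec:together}. Section \ref{sec:curv} and Appendix A prove Theorem \ref{thm:curv}, and Section \ref{sec:rate} proves Theorem \ref{thm:rate}.

\section{From Log-Sobolev to a Bobkov-Type Inequality}\label{sec:one}

\subsection{Preliminaries}

The following standard facts hold on every weighted manifold, and so on every $\M^n$.

\begin{itemize}
\item By completeness, $C_c^\infty$ is dense in $W^{1,2}(\nu)$. Hence a density $\rho$ with $I(\rho)<\infty$ can be approximated by Lipschitz densities $\rho_j$, each bounded away from $0$ and $\infty$, with $\limsup I(\rho_j)\le I(\rho)$ and $\liminf D(\rho_j)\ge D(\rho)$.
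\item For bounded Lipschitz $f$ and bounded Borel $\psi\ge0$, the coarea inequality \cite{BH} gives
\begin{equation}\label{eq:coarea}
\int\psi(f)|\nabla f|\d\nu\ge\int_\R\psi(t)\,\nu^+(\{f>t\})\d t.
\end{equation}
\item If $A\ne\emptyset$ and $\nu^+(A)<\infty$, then $f_r=(1-d(\cdot,A)/r)_+$ satisfies
\begin{equation}\label{eq:fr}
f_r\to\1_A\ \text{ a.e. as }r\downarrow0,\qquad\liminf_{r\downarrow0}\int|\nabla f_r|\d\nu\le\nu^+(A).
\end{equation}
\item (Barthe--Maurey \cite{BM}.) If $I_1\ge c\IG$ on $[0,1]$, then every Lipschitz $f:\M\to[0,1]$ satisfies
\begin{equation}\label{eq:BM}
c\IG\Big(\int f\d\nu\Big)\le\int\sqrt{c^2\IG(f)^2+|\nabla f|^2}\d\nu.
\end{equation}
\end{itemize}

\begin{lem}\label{lem:compact}
Suppose $K_*>0$. Then every sequence of bounded Lipschitz functions that is bounded in $W^{1,1}(\nu)$ has a subsequence converging in $L^1(\nu)$. Moreover, $I_1\ge c\IG$ on $[0,1]$ for some $c>0$.
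\end{lem}

\begin{proof}
If $\|f\|_{W^{1,1}}\le C$, then $\nu(|f|>t)\le C/t$, and \eqref{eq:coarea} gives
\[
\int(|f|-t)_+\d\nu\le C\sup_{0<a\le C/t}\frac a{I_1(a)}.
\]
The right side tends to $0$ as $t\to\infty$, so the sequence is uniformly integrable. Rellich's theorem on compact subsets provides a subsequence converging almost everywhere. This proves the first claim.

Since $K_*>0$, the bound $I_1\ge c\IG$ holds on some interval $[0,a_0]$. Applying \eqref{eq:coarea} to $1-f_r$ and using \eqref{eq:fr} extends it to $[1-a_0,1]$. Suppose that $\nu(A_j)\in[a_0,1-a_0]$ and $\nu^+(A_j)\to0$. By \eqref{eq:fr} and the first claim, a subsequence of $\1_{A_j}$ converges in $L^1$ to a function with zero weak gradient. This function is constant because $\M$ is connected. It is also the indicator of a set with measure in $[a_0,1-a_0]$, which is impossible. So $I_1$ is bounded away from zero on $[a_0,1-a_0]$.
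\end{proof}

\subsection{The Inequality on One Factor}

For $\lambda,s>0$ and $u,p\ge0$, define
\[
G_{\lambda,s}(u,p)=2s\Big(\sqrt{u^2(s^2-\lambda\ln u)_++p^2}-su\Big),\qquad
\G_{\lambda,s}(\rho)=\int G_{\lambda,s}(\rho,|\nabla\rho|)\d\nu,
\]
extended by continuity to $u=0$. If $\beta\ge0$, the inequality $\G_{\lambda,s}(\rho)\ge-\beta$ implies
\begin{equation}\label{eq:onestep}
\int\sqrt{\rho^2(s^2-\lambda\ln\rho)_++|\nabla\rho|^2}\d\nu\ge\sqrt{(s^2-\beta)_+}.
\end{equation}
We repeatedly use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{eq:CS}
s\sqrt{x^2+p^2}\ge x\sqrt{s^2-\xi^2}+\xi p,\qquad0\le\xi\le s.
\end{equation}

\begin{thm}[Uniform One-Factor Inequality]\label{thm:one}
Let $0<\lambda<2K_*$. Then $b(\lambda)<\infty$. Suppose that either $\beta>b(\lambda)$, or $\beta=0$ and $\lambda<2K_{LS}$. Then there is $s_0$ such that $\G_{\lambda,s}(\rho)\ge-\beta$ for all $s\ge s_0$ and all bounded Lipschitz densities $\rho$.
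\end{thm}

\begin{proof}
We omit $\lambda$ from the subscripts. Choose $\delta>0$ and $v_0\ge2$ such that $\delta\ln v_0\ge2$ and
\[
I_1(a)\ge(1+\delta)\,a\sqrt{\lambda\ln(1/a)}\qquad\text{for }0<a\le1/v_0.
\]
In Steps 1 and 2, $v\ge v_0$ and $s^2\ge\lambda\ln v$.

\emph{Step 1: High values.} For $u\ge1$ let $\sigma(u)=\min\{\sqrt{\lambda\ln u},s\}$. Since $(s^2-\lambda\ln u)_+=s^2-\sigma^2$, inequality \eqref{eq:CS} with $\xi=\sigma$ gives $G_s(u,p)\ge2\sigma p-2\sigma^2u$. As $\nu(\rho>u)\le1/u$, \eqref{eq:coarea} yields
\[
\int_{\{\rho>v\}}\sigma(\rho)|\nabla\rho|\d\nu\ge(1+\delta)\int_v^\infty\sigma(u)^2\nu(\rho>u)\d u.
\]
As $(u\sigma^2)'\le\sigma^2+\lambda$, we also have
\[
\int_{\{\rho>v\}}\rho\,\sigma(\rho)^2\d\nu\le\lambda v\ln v\;\nu(\rho>v)+\int_v^\infty(\sigma(u)^2+\lambda)\nu(\rho>u)\d u.
\]
On $[v,\infty)$ we have $\delta\sigma^2\ge\delta\lambda\ln v\ge2\lambda$. Therefore
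\begin{equation}\label{eq:tail}
\int_{\{\rho>v\}}G_s(\rho,|\nabla\rho|)\d\nu\ge\delta\int_v^\infty\sigma(u)^2\nu(\rho>u)\d u-2\lambda v\ln v\;\nu(\rho>v).
\end{equation}

\emph{Step 2: Bounded values.} For $0\le u\le v$ write $G_s(u,p)=\mathcal E_s(u,p)-F_s(u)$, where
\[
F_s(u)=-G_s(u,0)=2su\big(s-\sqrt{s^2-\lambda\ln u}\big),\qquad\mathcal E_s\ge0.
\]
We have $F_s(u)\le2\lambda u(\ln u)_+$, and
\begin{equation}\label{eq:F}
0\le F_s(u)-\lambda u\ln u=u\big(s-\sqrt{s^2-\lambda\ln u}\big)^2\le\lambda^2s^{-2}u\ln^2u.
\end{equation}
By \eqref{eq:CS},
\[
\mathcal E_s(u,p)\ge2\xi p-\frac{2u\sqrt{s^2-\lambda\ln u}}{s+\sqrt{s^2-\xi^2}}\,\xi^2 .
\]
Hence, for fixed $v$ and $B$, there are numbers $\eta_s\to0$ such that for large $s$,
\begin{equation}\label{eq:E}
\mathcal E_s(u,p)\ge2\xi p-(u+\eta_s)\xi^2,\qquad0\le u\le v,\quad0\le\xi\le B,\quad p\ge0.
\end{equation}

Taking $v=v_0$ in \eqref{eq:tail} and using $F_s(u)\le2\lambda u(\ln u)_+$ gives
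\begin{equation}\label{eq:coercive}
\G_s(\rho)\ge\delta\int_{v_0}^\infty\sigma(u)^2\nu(\rho>u)\d u-4\lambda\ln v_0.
\end{equation}
If $s^2\ge\lambda\ln\|\rho\|_\infty$, concavity of the square root gives $\G_s(\rho)\le I(\rho)-\lambda D(\rho)$. By \eqref{eq:coercive} and approximation, $b(\lambda)\le4\lambda\ln v_0<\infty$.

\emph{Step 3: Passing to the limit.} Suppose that $s_j\to\infty$ and $\G_{s_j}(\rho_j)<-\beta$. Write $\rho_j^v=\min\{\rho_j,v\}$. For fixed $v\ge v_0$ and large $j$, \eqref{eq:tail} and $F_{s_j}(v)\ge0$ give
\begin{equation}\label{eq:star}
\begin{split}
&\int\mathcal E_{s_j}(\rho_j^v,|\nabla\rho_j^v|)\d\nu+2\lambda\int(\rho_j-v)_+\d\nu\\
&\qquad<-\beta+\int F_{s_j}(\rho_j^v)\d\nu+2\lambda v\ln v\;\nu(\rho_j>v).
\end{split}
\end{equation}
By \eqref{eq:E} with $\xi=1$, the sequence $\rho_j^v$ is bounded in $W^{1,1}(\nu)$. By \eqref{eq:coercive},
\[
\limsup_j\int(\rho_j-v)_+\d\nu\le\frac{4\ln v_0}{\delta\ln v}.
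\]
Lemma \ref{lem:compact} and a diagonal argument now let us assume that $\rho_j$ converges to a density $\rho$ in $L^1$ and almost everywhere. Fatou's lemma in \eqref{eq:coercive} shows that $D(\rho)<\infty$.

Let $X$ be a compactly supported vector field such that $e^{-V}X$ is $C^1$, and put $\dv X=e^V\operatorname{div}(e^{-V}X)$. Use \eqref{eq:E} with $\xi=|X|$ in \eqref{eq:star}, integrate by parts, and let $j\to\infty$. With $\rho^v=\min\{\rho,v\}$, we get
\[
-\int\rho^v\,(2\dv X+|X|^2)\d\nu\le Q_v:=-\beta+\lambda\int\rho^v\ln\rho^v\d\nu+2\lambda v\ln v\;\nu(\rho\ge v).
\]
By the Riesz representation theorem, $\rho^v$ has weak gradient $\rho^vY$ for a field $Y$ with $\int\rho^v|Y|^2\d\nu\le Q_v$. Applying the chain rule to $\sqrt{\rho^v+\epsilon}$ and letting $\epsilon\downarrow0$ gives $4\int|\nabla\sqrt{\rho^v}|^2\d\nu\le Q_v$. Since $D(\rho)<\infty$, the last term of $Q_v$ vanishes as $v\to\infty$. We conclude that
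\begin{equation}\label{eq:limit}
I(\rho)\le\lambda D(\rho)-\beta.
\end{equation}
This is a contradiction if $\beta>b(\lambda)$.

\emph{Step 4: The case $\beta=0$ and $\lambda<2K_{LS}$.} Now \eqref{eq:limit} forces $\rho=1$. Fix $v=v_0$ and put $w_j=\rho_j^v-1$ and $\epsilon_j=\|w_j\|_{L^2}$. Then $\epsilon_j\to0$, and $\epsilon_j>0$ because $\G_s(1)=0$. We have
\[
\int(\rho_j-v)_+\d\nu=-\int w_j\d\nu,\qquad\nu(\rho_j>v)\le\int|w_j|^3\d\nu.
\]
By \eqref{eq:F}, $F_s(1+w)\le\lambda w+\frac\lambda2w^2+C(|w|^3+w^2/s^2)$ for $-1\le w\le v-1$. Thus \eqref{eq:star} gives
\begin{equation}\label{eq:blow}
\int\mathcal E_{s_j}(1+w_j,|\nabla w_j|)\d\nu+\lambda\Big|\int w_j\d\nu\Big|\le\frac\lambda2\epsilon_j^2+C\int|w_j|^3\d\nu+\frac{C\epsilon_j^2}{s_j^2}.
\end{equation}
The right side is $O(\epsilon_j^2)$, since $|w_j|\le v$. Hence $g_j=w_j/\epsilon_j$ satisfies $\int g_j\d\nu\to0$. Moreover, \eqref{eq:E} with $\xi=|w_j|$ gives $\int|w_j||\nabla w_j|\d\nu=O(\epsilon_j^2)$. So $g_j|g_j|$ is bounded in $W^{1,1}(\nu)$.

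By Lemma \ref{lem:compact} and the inequality $|x-y|^2\le2\,\big|\,x|x|-y|y|\,\big|$, we may assume that $g_j\to g_\infty$ in $L^2$. The limit has mean $0$ and variance $1$. Also $\epsilon_j^{-2}\int|w_j|^3\d\nu=\int|w_j|g_j^2\d\nu\to0$, because $g_j^2$ is uniformly integrable and $w_j\to0$ boundedly.

Apply \eqref{eq:E} with $\xi=\epsilon_j|X|$ in \eqref{eq:blow}, divide by $\epsilon_j^2$, and let $j\to\infty$. This yields
\[
-\int(2g_\infty\dv X+|X|^2)\d\nu\le\lambda/2
\]
for all $X$ as above. Hence $\int|\nabla g_\infty|^2\d\nu\le\lambda/2<K_{LS}$. This contradicts the Poincar\'e inequality $K_{LS}\mathrm{Var}_\nu(f)\le\int|\nabla f|^2\d\nu$, which is the linearization of the log-Sobolev inequality.
\end{proof}

\section{From One Factor to Product Spaces}\label{sec:tensor}

We use Bobkov's induction \cite{Bob}, letting the comparison function depend on the dimension.

\begin{lem}\label{lem:tensor}
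Let $U_n:[0,1]\to[0,\infty)$, $n\ge0$, be continuous, with $U_0(0)=U_0(1)=0$. Suppose that for all $n\ge0$ and all Lipschitz $f:\M\to[0,1]$,
\begin{equation}\label{eq:step}
U_{n+1}\Big(\int f\d\nu\Big)\le\int\sqrt{U_n(f)^2+|\nabla f|^2}\d\nu.
\end{equation}
Then all Lipschitz $f:\M^n\to[0,1]$ satisfy
\begin{equation}\label{eq:func}
U_n\Big(\int f\d\nu_n\Big)\le\int\sqrt{U_0(f)^2+|\nabla f|^2}\d\nu_n,
\end{equation}
and $I_n\ge U_n$ on $(0,1]$.
\end{lem}

\begin{proof}
The case $n=1$ of \eqref{eq:func} is \eqref{eq:step}. For $f$ on $\M^n\times\M$, let $\bar f(y)=\int f(x,y)\d\nu_n(x)$. The induction hypothesis bounds $U_n(\bar f(y))$, and $|\nabla\bar f(y)|\le\int|\nabla_yf|\d\nu_n$ for almost every $y$. Minkowski's inequality then gives
\[
\sqrt{U_n(\bar f)^2+|\nabla\bar f|^2}\le\int\sqrt{U_0(f)^2+|\nabla_xf|^2+|\nabla_yf|^2}\d\nu_n(x).
\]
Integrate in $y$ and apply \eqref{eq:step} to $\bar f$. For the last claim, bound the integrand in \eqref{eq:func} by $U_0(f)+|\nabla f|$ and use \eqref{eq:fr}.
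\end{proof}

\begin{prop}[Nonasymptotic Lower Bound]\label{prop:lower}
Let $\lambda$ and $\beta$ be as in Theorem \ref{thm:one}. There are $c,C>0$ such that the functions
\[
U_n(a)=\max\Big\{c\IG(a),\ a\sqrt{(\lambda\ln(1/a)-n\beta-C)_+}\Big\}
\]
satisfy \eqref{eq:func}. In particular, $h_n(L)^2\ge\lambda L-n\beta-C$ for all $n\ge1$ and $L\ge0$.
\end{prop}

\begin{proof}
Take $c$ from Lemma \ref{lem:compact} and $s_0$ from Theorem \ref{thm:one}. Choose $C$ so that $c\IG(a)\ge s_0a$ for $a\le e^{-C/\lambda}$. We check \eqref{eq:step} for $f$ with mean $a>0$.

By \eqref{eq:BM}, the right side of \eqref{eq:step} is at least $c\IG(a)$. So we may assume that the second term in $U_{n+1}(a)$ is strictly larger than the first. Then $a<e^{-C/\lambda}$, and the number $s>0$ defined by $s^2=\lambda\ln(1/a)-n\beta-C$ is at least $s_0$. The density $\rho=f/a$ satisfies
\[
U_n(f)\ge a\rho\sqrt{(s^2-\lambda\ln\rho)_+}.
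\]
By Theorem \ref{thm:one} and \eqref{eq:onestep}, the right side of \eqref{eq:step} is at least $a\sqrt{(s^2-\beta)_+}=U_{n+1}(a)$.
\end{proof}

\section{The Other Direction: From Test Densities to Sets}\label{sec:upper}

Spare coordinates allow us to reach a prescribed volume.

\begin{lem}[Adjusting the Volume]\label{lem:adjust}
There are $\ell_0,C_0>0$, depending only on $(\M,\nu)$, such that for all $n\ge1$ and $L\ge0$,
\begin{align}
h_{n+2}(L+\ell)&\le h_n(L)+C_0\sqrt\ell&&\text{if }0\le\ell\le\ell_0,\label{eq:adj1}\\
h_{n+m}(L+\ell)&\le h_n(L)+C_0(1+\ell)&&\text{if }\ell\ge0\text{ and }m\ge C_0(1+\ell).\label{eq:adj2}
\end{align}
\end{lem}

\begin{proof}
Fix a point of $\M^2$. For small $\ell>0$, let $B$ be the complement of the open ball about that point whose radius $t$ is chosen so that $\nu_2(B)=e^{-\ell}$. Then $t^{2k}$ is comparable to $\ell$. Hence
\[
\nu_2(B^r)-\nu_2(B)\le Ct^{2k-1}r\le C'\sqrt\ell\,r .
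\]
Since $(A\times B)^r\subseteq A^r\times B^r$, we get
\[
\nu_{n+2}^+(A\times B)\le\nu_n^+(A)\nu_2(B)+C'\sqrt\ell\,\nu_n(A).
\]
This proves \eqref{eq:adj1}. Iterating it $\lceil\ell/\ell_0\rceil$ times and enlarging $C_0$ gives \eqref{eq:adj2}.
\end{proof}

\begin{prop}[Upper Bounds]\label{prop:upper}
Let $\alpha>0$. Then $\underline\Lambda(\alpha)^2\le2K_*\alpha$. Moreover, if $L_n/n\to\alpha$, then $\limsup_nh_n(L_n)^2/n\le\Th(\alpha)$.
\end{prop}

\begin{proof}
Choose $L_j\to\infty$ with $h_1(L_j)^2/L_j\to2K_*$, and put $n_j=\lceil L_j/\alpha\rceil$. By \eqref{eq:adj2}, $h_{n_j}(n_j\alpha)\le h_1(L_j)+C_0(1+\alpha)$ for large $j$. The first claim follows.

For the second claim, fix $\epsilon>0$. Since $\Th$ is continuous, there are $m\ge1$ and a Lipschitz density $\rho$ on $\M^m$, bounded away from $0$ and $\infty$, with
\[
D:=D(\rho)>m\alpha,\qquad I:=I(\rho)\le m(\Th(\alpha)+\epsilon).
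\]
Indeed, one can take a product of copies of two suitable densities on $\M$. On $(\M^m)^N$, define
\[
S=\sum_{i=1}^N\ln\rho(x_i),\qquad\mu=e^S\nu_{mN},\qquad q(t)=e^t\nu_{mN}(S>t)=\E_\mu[e^{t-S};S>t].
\]
Note that $q\le1$. Also, $q$ is the probability density of $S$ minus an independent standard exponential variable, when $S$ is sampled under $\mu$.

Let $J=[ND,ND+\epsilon\sqrt N]$. The summands of $S$ are bounded and nonconstant. By the central limit theorem, $\mu(S\in J)$ and $\int_Jq$ converge to the same number $p>0$. The variables $|\nabla S|^2/N$ are uniformly bounded and tend to $I$ in $\mu$-probability. By \eqref{eq:coarea},
\[
\int_Je^t\nu_{mN}^+(\{S>t\})\d t\le\E_\mu[|\nabla S|;S\in J]=(p\sqrt I+o(1))\sqrt N.
\]
The points of $J$ where $q<1/N$ contribute $o(1)$ to $\int_Jq$. Hence there is $t\in J$ with $q(t)\ge1/N$ and
\[
\nu_{mN}^+(\{S>t\})\le(\sqrt I+o(1))\sqrt N\,\nu_{mN}(S>t).
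\]
This set has measure $e^{-L'}$, where $ND\le L'\le ND+\epsilon\sqrt N+\ln N$.

Take the largest $N$ with $ND+\epsilon\sqrt N+\ln N\le L_n$. Then $mN/n\to m\alpha/D<1$, and $0\le L_n-L'\le(\epsilon+o(1))\sqrt N$. So \eqref{eq:adj2} applies and gives
\[
\limsup_n\frac{h_n(L_n)}{\sqrt n}\le\sqrt{\Th(\alpha)+\epsilon}+C_0\epsilon.
\]
Let $\epsilon\downarrow0$.
\end{proof}

\section{Putting Everything Together}\label{sec:together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $0<\lambda<2K_*$, Theorem \ref{thm:one} gives $b(\lambda)<\infty$, and hence $\lambda\le2K_{LS}^+$. Thus $K_*\le K_{LS}^+$. Proposition \ref{prop:lower} with $\beta\downarrow b(\lambda)$ gives $\underline\Lambda(\alpha)^2\ge\lambda\alpha-b(\lambda)$. This bound is trivial for $\lambda=0$. It extends to $\lambda=2K_*<\infty$ because $b$ is non-decreasing. Together with Proposition \ref{prop:upper}, this proves Statement 1.

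Under Condition \ref{cond:match}, all slopes of $\Th$ are at most $2K_*$. Then $\Theta_*=\Th$, and \eqref{eq:LDP} follows. Conversely, \eqref{eq:LDP} and Statement 1 give $\Th(\alpha)\le2K_*\alpha$ for all $\alpha$, so $K_{LS}^+\le K_*$. This proves Statement 2.

If $K_*\le K_{LS}$, then $b$ vanishes on $[0,2K_*]$. So $\Theta_*(\alpha)=2K_*\alpha$, which proves Statement 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
Proposition \ref{prop:lower} with $n$ fixed gives $K_{IS}^+\ge K_*$, and the choice $n=1$ gives the reverse inequality. With $\beta=0$, the same proposition gives
\begin{equation}\label{eq:dimfree}
\inf_nh_n(L)^2\ge\lambda L-C_\lambda,\qquad0<\lambda<2\min\{K_{LS},K_*\}.
\end{equation}
Thus $\min\{K_{LS},K_*\}\le K_{IS}^-$. Next, $K_{IS}^-\le K_{IS}$ because $I_{\inf}\le I_n$. Finally, $K_{IS}\le\min\{K_{LS},K_*\}$ by Theorem \ref{thm:main}.

For each $\alpha>0$, Proposition \ref{prop:upper} gives
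\[
\limsup_{L\to\infty}\frac{h_{\lceil L/\alpha\rceil}(L)^2}{L}\le\frac{\Th(\alpha)}\alpha,
\]
and the right side tends to $2K_{LS}$ as $\alpha\downarrow0$. Since $h_n$ is non-increasing in $n$, this bound and \eqref{eq:dimfree} prove both limit statements.
\end{proof}

\section{From Curvature to Matching Constants}\label{sec:curv}

We prove Statement 1 of Theorem \ref{thm:curv}. If $\M$ is compact, then $I_1(a)\ge ca^{1-1/k}$ for $0<a\le1/2$. So $K_*=\infty$, and Condition \ref{cond:match} holds.

Now assume Condition \ref{cond:curv}. We may suppose that $k\ge2$. Otherwise we pass to $\M^2$, which still satisfies Condition \ref{cond:curv}. This does not increase $K_*$, and by subadditivity of entropy it does not decrease $K_{LS}^+$.

We use the following facts from geometric measure theory, collected in \cite[Section 2]{Mil}; see also \cite{Mor}. None of them needs a curvature bound.
\begin{itemize}
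\item The profile $I_1$ is continuous on $(0,1)$, and each value $I_1(v)$ is attained by an open set $A$ with $\nu(\overline A)=\nu(A)=v$.
\item The regular part of $\partial A$ has weighted area $I_1(v)$ and constant weighted total curvature $H_A$, where
\[
H_A\le\liminf_{v'\uparrow v}\frac{I_1(v)-I_1(v')}{v-v'}.
\]
\item A shortest geodesic $\gamma$ from $\overline A$ to an outside point starts at a regular point and is normal to $\partial A$ there. Along it, the weighted Jacobian $J$ of the normal exponential map, normalized by $J(0)=1$, satisfies $(\ln J)'(0)=H_A$ and $(\ln J)''\le-\Ric_V(\gamma',\gamma')$. This is the differential inequality behind the Heintze--Karcher theorem.
\end{itemize}

Suppose, for a contradiction, that $2K_*<\lambda<2K_{LS}^+$. Then $b=b(\lambda)<\infty$. A density supported in a set of measure $v$ has entropy at least $\ln(1/v)$. Hence bounded Lipschitz functions with $\nu(f\ne0)\le v$ satisfy
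\begin{equation}\label{eq:FK}
4\int|\nabla f|^2\d\nu\ge\big(\lambda\ln(1/v)-b\big)\int f^2\d\nu.
\end{equation}
The defective log-Sobolev inequality $\lambda D\le I+b$ also implies Gaussian tails, $\nu(\M\setminus B_R(x_0))\le Ce^{-cR^2}$; see \cite{AMS} or \cite[Appendix A]{Yu1}.

Choose $\sqrt{2K_*}<p<q<\sqrt\lambda$. There are $\epsilon>0$ and arbitrarily large $L$ such that $a=e^{-L}$ and $H=p\sqrt L$ satisfy $I_1(a)\le(1-\epsilon)Ha$. Let $v$ maximize the upper semicontinuous function $Hv-I_1(v)$ on $[0,a]$. The maximum is at least $\epsilon Ha$. Therefore
\[
\epsilon a\le v\le a,\qquad I_1(v)\le Hv,\qquad I_1(v)-I_1(v')\le H(v-v')\quad(v'<v).
\]
So a minimizer $A$ of measure $v$ has $H_A\le H$.

Choose $R$, a fixed multiple of $\sqrt L$, so that $\nu(\M\setminus B_R(x_0))\le v$. On $B_{R+1}(x_0)$ we have $\Ric_V\ge-\kappa_Lg$, where $0\le\kappa_L=o(L)$. Fix a large $T$ and put $r=T/\sqrt L$. For large $L$, shortest geodesics from $\overline A$ to points of $A^r\cap B_R(x_0)$ stay in $B_{R+1}(x_0)$. Integrating the Jacobian along them gives, for large $L$,
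\[
\nu(A^r)\le2v+Hv\int_0^re^{Ht+\kappa_Lt^2/2}\d t\le4ve^{pT}.
\]
Set
\[
f=\Big(e^{-q\sqrt L\,d(\cdot,A)/2}-e^{-qT/2}\Big)_+,\qquad Z=\int_{A^r}e^{-q\sqrt L\,d(\cdot,A)}\d\nu\ge v.
\]
Then $f$ vanishes outside $A^r$, and $4\int|\nabla f|^2\d\nu\le q^2LZ$. By the triangle inequality,
\[
\|f\|_{L^2}\ge\sqrt Z-e^{-qT/2}\sqrt{\nu(A^r)}\ge\sqrt Z\big(1-2e^{-(q-p)T/2}\big).
\]
Now \eqref{eq:FK} gives
\[
q^2L\ge\big(\lambda(L-pT-\ln4)-b\big)\big(1-2e^{-(q-p)T/2}\big)^2.
\]
Letting $L\to\infty$ and then $T\to\infty$ yields $q^2\ge\lambda$, a contradiction. Hence $K_*\ge K_{LS}^+$, and Theorem \ref{thm:main} completes the proof.\qed

\section{The Logarithmic Correction}\label{sec:rate}

In this section $\M$ is compact, $V\in C^2(\M)$, and $\mathcal L=\Delta-\langle\nabla V,\nabla\cdot\rangle$. We fix $\lambda>0$ and write $b=b(\lambda)$, which is finite because $K_*=\infty$. Constants may depend on $(\M,\nu)$, $\lambda$ and $\alpha$.

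\subsection{Lower Bound}

We first show that the inequality $\lambda D-b\le I$ remains true, with the same constants, when large gradients are charged only linearly.

\begin{lem}\label{lem:huber}
There is $B\ge1$ such that every Lipschitz density satisfies
\[
\mathcal H(\rho):=\int\sup_{0\le\xi\le B}\big(2\xi|\nabla\rho|-\xi^2\rho\big)\d\nu\ge\lambda D(\rho)-b.
\]
\end{lem}

\begin{proof}
Let $R$ be large and put $W=\max\{\ln\rho,-R\}$. Then $\int e^W\d\nu\le2$, so $\|W\|_{L^{2k}}\le CR$. Let $\varphi>0$ be the $L^2$-normalized ground state of $-4\mathcal L-\lambda W$, and let $E$ be its eigenvalue. Testing with a constant gives $E\le\lambda R$. Also
\begin{equation}\label{eq:ground}
E=I(\varphi^2)-\lambda\int W\varphi^2\d\nu\ge\lambda\int\varphi^2(\ln\varphi^2-W)\d\nu-b,
\end{equation}
and the right side is at least $-\lambda\ln2-b$ by Jensen's inequality. Thus $\mathcal L\varphi+Q\varphi=0$ with $\|Q\|_{L^{2k}}\le CR$.

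Rescale a ball of radius $r=R^{-2/3}$ to unit size. The rescaled potential has $L^{2k}$ norm at most $Cr^{3/2}R=C$. We apply Harnack's inequality for potentials in $L^q$ with $q>k/2$ \cite{Sta}, the interior $W^{2,2k}$ estimate \cite[Theorem 9.11]{GT}, and the embedding $W^{2,2k}\subset C^1$. Together they give
\[
|\nabla\ln\varphi|\le CR^{2/3}\quad\text{on }\M,
\]
with $C$ independent of $\rho$ and $R$. Since $\varphi$ takes the value $1$, we can fix $R$, independently of $\rho$, so that $\varphi^2\ge e^{1-R}$ everywhere.

It follows that $\varphi^2(\ln\varphi^2-W)\ge\varphi^2-\rho$ pointwise. Where $W=\ln\rho$, this is the inequality $x\ln(x/y)\ge x-y$. Where $W=-R$, it holds because $\ln\varphi^2-W\ge1$. So \eqref{eq:ground} gives $E\ge-b$.

The field $X=2\nabla\ln\varphi$ is bounded by a constant $B\ge1$ independent of $\rho$, and $-2\dv X-|X|^2=\lambda W+E$. Hence
\[
\mathcal H(\rho)\ge\int\big(2\langle X,\nabla\rho\rangle-|X|^2\rho\big)\d\nu=\lambda\int W\rho\d\nu+E\ge\lambda D(\rho)-b.\qedhere
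\]
\end{proof}

\begin{lem}\label{lem:quant}
There are $s_0$ and $C_1$ such that $\G_{\lambda',s}(\rho)\ge-b$ for all Lipschitz densities $\rho$, whenever $s\ge s_0$ and $0<\lambda'\le\lambda-C_1/s^2$.
\end{lem}

\begin{proof}
Let $s^2\ge2B^2$, $0\le\xi\le B$ and $z=\lambda'\ln u$. If $z\le s^2$, then \eqref{eq:CS} gives
\[
G_{\lambda',s}(u,p)\ge2\xi p-u\Big[\xi^2+z+\big(\sqrt{s^2-\xi^2}-\sqrt{s^2-z}\big)^2\Big].
\]
The last square is at most $4(\xi^4+z^2)/s^2$. If $z>s^2$, then $G_{\lambda',s}(u,p)=2sp-2s^2u$. In both cases,
\[
G_{\lambda',s}(u,p)\ge2\xi p-\theta^{-1}\xi^2u-uz-4uz^2/s^2,\qquad\theta:=(1+4B^2/s^2)^{-1}.
\]
Replace $\xi$ by $\theta\xi$, optimize over $\xi$, and integrate. This gives
\begin{equation}\label{eq:GH}
\G_{\lambda',s}(\rho)\ge\theta\mathcal H(\rho)-\lambda'D(\rho)-\frac{4\lambda^2}{s^2}\int\rho\ln^2\rho\d\nu.
\end{equation}

Since $I_1(a)\ge ca^{1-1/k}$ for $0<a\le1/2$, there is $v\ge2$ such that
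\[
\nu^+(\{\rho>t\})\ge(\ln^2t+2\ln t)\,\nu(\rho>t),\qquad t\ge v.
\]
Let $\Psi(u)=u\ln u-u+1$, so that $\int\Psi(\rho)\d\nu=D(\rho)$. For all $u\ge0$,
\[
u\ln^2u\le C\Psi(u)+\int_v^{\max\{u,v\}}(\ln^2t+2\ln t)\d t,\qquad u\1_{\{u>v\}}\le C\Psi(u).
\]
Using \eqref{eq:coarea}, and then $\xi=1$ in the definition of $\mathcal H$, we obtain
\[
\int\rho\ln^2\rho\d\nu\le CD(\rho)+\int_{\{\rho>v\}}|\nabla\rho|\d\nu\le C'\big(D(\rho)+\mathcal H(\rho)\big).
\]
Substitute this into \eqref{eq:GH}. For a new constant $C$ and $s^2\ge C$, Lemma \ref{lem:huber} gives
\[
\G_{\lambda',s}(\rho)\ge(1-C/s^2)\big(\lambda D(\rho)-b\big)-(\lambda'+C/s^2)D(\rho).
\]
The right side is at least $-b$ if $C_1=C(\lambda+1)$.
\end{proof}

\begin{proof}[Proof of Statement 1 of Theorem \ref{thm:rate}]
Take $c$ from Lemma \ref{lem:compact}. Choose $c_1>0$ so that $c\IG(e^{-L})\ge c_1e^{-L}\sqrt{L+1}$ for $L\ge1$. Put $C_2=C_1/c_1^2$ and, for a large constant $C_3$, define
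\[
w_n(L)=\lambda L-nb-C_2\ln(L+1)-C_3,\qquad
U_n(a)=\max\Big\{c\IG(a),\ a\sqrt{w_n(\ln(1/a))_+}\Big\}.
\]
We verify \eqref{eq:step} for $f$ with mean $a=e^{-L}$. By \eqref{eq:BM}, we may again assume that the second term in $U_{n+1}(a)$ is strictly the larger one. Then $L\ge C_3/\lambda$ and $s^2:=w_n(L)\ge c_1^2(L+1)$.

If $C_3$ is large enough, it follows that $s\ge s_0$ and
\[
0<\lambda':=w_n'(L)=\lambda-\frac{C_2}{L+1}\le\lambda-\frac{C_1}{s^2}.
\]
Let $\rho=f/a$. Since $w_n$ is convex, $w_n(L-\ln\rho)\ge s^2-\lambda'\ln\rho$. By Lemma \ref{lem:quant} and \eqref{eq:onestep}, the right side of \eqref{eq:step} is at least $a\sqrt{(s^2-b)_+}=U_{n+1}(a)$. Lemma \ref{lem:tensor} now gives $h_n(L)^2\ge w_n(L)$.
\end{proof}

\subsection{Upper Bound}

We now prove Statement 2. Let $\lambda$ be a subgradient of $\Th$ at $\alpha>0$, so that $\Th(\alpha)=\lambda\alpha-b$. We have $K_{LS}>0$ on a compact manifold \cite{Rot}. Hence $\Th(\alpha)>0$ and $\lambda>0$. The lower bound is Statement 1 with $L=n\alpha$. It suffices to prove the upper bound for large $n$.

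\subsubsection{Step 1: Extremal Densities}

Since $b(\cdot)$ is finite, $D$ and $I$ are bounded on near-maximizers of $\lambda'D-I$, locally uniformly in $\lambda'>0$. By the compact Sobolev embedding, maximizers exist. For the same reason, maximizers for $\lambda'\to\lambda$ have subsequences converging to a maximizer for $\lambda$, with convergence of the entropy.

A maximizer $\rho$ for $\lambda'$ satisfies
\[
(\lambda'-\lambda)D(\rho)\ge b(\lambda')-b\ge(\lambda'-\lambda)\alpha .
\]
Letting $\lambda'\to\lambda$ from each side, we obtain maximizers $\rho_\pm$ for $\lambda$ with $D(\rho_-)\le\alpha\le D(\rho_+)$. Maximizers are positive and $C^2$, by elliptic regularity and the strong maximum principle as in \cite{Rot}. The Euler--Lagrange equation for $y=\ln\rho_\pm$ is
\begin{equation}\label{eq:EL}
-2\mathcal Ly=|\nabla y|^2+\lambda y-b.
\end{equation}

Assign $\rho_-$ or $\rho_+$ to each of $n$ coordinates, so that the total entropy is $n\alpha+O(1)$. At least a fixed positive fraction of the coordinates then carry a nonconstant density. Let $y_i$ be the logarithm of the $i$-th density, and set
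\[
S=\sum_{i=1}^ny_i(x_i),\qquad\mu=e^S\nu_n,\qquad\Gamma=|\nabla S|^2,\qquad w=\lambda S-nb.
\]
By \eqref{eq:EL}, $-2\mathcal LS=\Gamma+w$, where $\mathcal L$ now acts on $\M^n$. The Hessian of $S$ is block diagonal, so its operator norm is $O(1)$. Under $\mu$, the variable $\Gamma-w$ is a sum of bounded independent centered variables, and $\E_\mu\Gamma=n\Th(\alpha)+O(1)$. With $\gamma=\Th(\alpha)/2$, Hoeffding's inequality gives $\mu(\Gamma\le\gamma n)\le e^{-cn}$.

\subsubsection{Step 2: Choice of the Level}

The Berry--Esseen theorem gives
\begin{equation}\label{eq:conc}
\sup_t\mu(t<S\le t+1)\le C/\sqrt n.
\end{equation}
It also gives a lower bound $c/\sqrt n$ for intervals of a sufficiently large fixed length within distance $2\sqrt n$ of $n\alpha$. Hence $e^t\nu_n(S>t)=\E_\mu[e^{t-S};S>t]$ is comparable to $n^{-1/2}$ for $|t-n\alpha|\le\sqrt n$. Put
\[
L=(n+2)\alpha,\qquad t_1=\sup\{t:\nu_n(S>t)\ge e^{-L}\},\qquad t_0=t_1-n^{-2}.
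\]
Then $t_1=L-\frac12\ln n+O(1)$ and $\nu_n(S>t_1)\le e^{-L}$.

Near a point where $\nabla y_i\ne0$, the function $y_i$ can serve as a coordinate. So the law of a nonconstant $y_i$ dominates a positive multiple of a uniform law on an interval. Except with probability $e^{-cn}$, at least one summand of $S$ is drawn from such a component. Consequently $\mu(t_0<S\le t_1)\le Cn^{-2}$, and
\begin{equation}\label{eq:vol}
e^{-L}\le\nu_n(S>t)\le e^{-L}(1+Cn^{-3/2}),\qquad t_0\le t<t_1.
\end{equation}

Let $f=\min\{1,n^2(S-t_0)_+\}$, and let $\pi$ be the probability measure proportional to $f\nu_n$. By \eqref{eq:vol}, $\int f\d\nu_n\ge e^{-L}$. Hence
\[
\frac{\mathrm d\pi}{\mathrm d\mu}\le C\sqrt n\,e^{t_0-S}\1_{\{S>t_0\}}.
\]
We claim that
\begin{equation}\label{eq:moments}
\E_\pi S\le t_0+C,\qquad\E_\pi(\Gamma-w)^2\le Cn.
\end{equation}
The first bound follows by summing \eqref{eq:conc} over unit intervals. For the second, split the coordinates into two groups, dividing each type evenly. Write $\Gamma-w=Y_1+Y_2$ accordingly. The bound \eqref{eq:conc} also holds for the part of $S$ coming from either group. Conditioning on the first group gives
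\[
\E_\mu[Y_1^2e^{t_0-S};S>t_0]\le Cn^{-1/2}\E_\mu Y_1^2\le C\sqrt n.
\]
The same holds for $Y_2$, which proves \eqref{eq:moments}.

\subsubsection{Step 3: The Perimeter}

Consider the Lipschitz vector field
\[
X=\frac{\nabla S}{\sqrt{\max\{\Gamma,\gamma n\}}}.
\]
On $\{S>t_0\}$ we have $w>0$ for large $n$. Where in addition $\Gamma>\gamma n$, we have $|\nabla f|=\langle\nabla f,X\rangle$ and
\begin{align*}
-\operatorname{div}_{\nu_n}X&=\frac{\Gamma+w}{2\sqrt\Gamma}+\frac{\mathrm{Hess}\,S(\nabla S,\nabla S)}{\Gamma^{3/2}}\\
&\le\sqrt w+\frac{(\sqrt\Gamma-\sqrt w)^2}{2\sqrt\Gamma}+\frac C{\sqrt n}
\le\sqrt w+\frac{C(\Gamma-w)^2}{n^{3/2}}+\frac C{\sqrt n}.
\end{align*}
The remaining set $\{S>t_0,\ \Gamma\le\gamma n\}$ has $\nu_n$-measure at most $e^{-t_0-cn}$. On it, $|\nabla f|$ and $|\operatorname{div}_{\nu_n}X|$ are at most polynomial in $n$, so its contribution is negligible. Integration by parts, Jensen's inequality and \eqref{eq:moments} give
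\[
\frac{\int|\nabla f|\d\nu_n}{\int f\d\nu_n}\le\sqrt{\E_\pi w}+\frac C{\sqrt n}\le\sqrt{n\Th(\alpha)-\frac\lambda2\ln n+C}+\frac C{\sqrt n}.
\]
By \eqref{eq:coarea}, some set $\{S>t\}$ with $t_0<t<t_1$ has perimeter-to-volume ratio at most this number. By \eqref{eq:vol} and \eqref{eq:adj1}, two more coordinates bring its volume to exactly $e^{-L}$ and increase the ratio by $O(n^{-3/4})$. Squaring, we get
\[
h_{n+2}((n+2)\alpha)^2\le(n+2)\Th(\alpha)-\frac\lambda2\ln(n+2)+C.
\]
This completes the proof of Theorem \ref{thm:rate}.\qed

\section*{Appendix A: Proof of Statement 2 of Theorem \ref{thm:curv}}

Fix $0<\delta<1/4$ and a smooth function $\omega_0:\R\to[\delta,1]$ that equals $\delta$ at $0$ and equals $1$ outside $[-\delta/2,\delta/2]$. For a set $\mathcal J$ of positive integers, define
\[
\omega(t)=\prod_{j\in\mathcal J}\omega_0(t-j),\qquad e^{-V(x)}=Z^{-1}e^{-x^2/2}\omega(x^2/2),
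\]
where $Z$ is the normalizing constant. Then $V-x^2/2$ is bounded, and $V''\ge-C_\delta(1+x^2)$.

On every interval of length one, $\int\omega\ge3/4$ and $\int1/\omega\le2$. The substitution $t=x^2/2$ therefore gives, for $y\ge0$ and with absolute constants,
\[
\frac{ce^{-y^2/2}}{1+y}\le\nu([y,\infty))\le\frac{Ce^{-y^2/2}}{1+y},\qquad\int_0^ye^V\d x\le\frac{Ce^{y^2/2}}{1+y}.
\]
For an even density, the criterion of Bobkov and G\"otze \cite{BG} states that $1/K_{LS}$ is comparable, up to absolute constants, to
\[
\sup_{y>0}\ \nu([y,\infty))\,\ln\frac1{\nu([y,\infty))}\int_0^ye^V\d x.
\]
Hence $K_{LS}\ge c_0$ for an absolute constant $c_0>0$, whatever $\delta$ and $\mathcal J$ are.

If $\mathcal J$ is infinite, the half-lines $[\sqrt{2j},\infty)$ with $j\in\mathcal J$ show that $K_*\le C\delta^2$. Fix $\delta$ so that $C\delta^2<c_0/16$. By Theorem \ref{thm:main},
\begin{equation}\label{eq:ex}
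\underline\Lambda(\alpha)^2=2K_*\alpha<c_0\alpha/8\qquad\text{for all }\alpha>0.
\end{equation}

We now choose $\mathcal J=\{j_1<j_2<\cdots\}$ inductively, starting with $j_1=1$. Let $\nu^{(m)}$ be the measure built from $\{j_1,\dots,j_m\}$. Its curvature is bounded below, so Statement 1 of Theorem \ref{thm:curv} gives $K_*=K_{LS}^+\ge c_0$ for this measure. Apply Proposition \ref{prop:lower} to it with $\lambda=c_0$ and $\beta=0$. We obtain a continuous function $U$ with $U(0)=U(1)=0$ such that, for all $n$ and all Lipschitz $f:\R^n\to[0,1]$,
\begin{equation}\label{eq:exfunc}
U\Big(\int f\d\nu_n^{(m)}\Big)\le\int\big(U(f)+|\nabla f|\big)\d\nu_n^{(m)}.
\end{equation}
Moreover, we can fix $n=n_m\ge m$ so that
\[
U(e^{-n\alpha})\ge e^{-n\alpha}\sqrt{c_0n\alpha/2}\qquad\text{for all }\alpha\ge1/m.
\]

Let $y=\sqrt{2j_{m+1}-2}$. Let $\chi:\R^n\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $[1-y,y-1]^n$, and zero outside $[-y,y]^n$. Below, $o(1)$ refers to $j_{m+1}\to\infty$ and is uniform in all later choices. On the larger cube, $\nu_n=(1+o(1))\nu_n^{(m)}$. The complement of the smaller cube has measure $o(1)$ under both measures. Applying \eqref{eq:exfunc} to $\chi f_r$ and using \eqref{eq:fr} gives, uniformly in $A$,
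\[
U\big(\nu_n(A)+o(1)\big)\le(1+o(1))\,\nu_n^+(A)+o(1).
\]
We can therefore choose $j_{m+1}$ so large that the final measure satisfies
\[
h_{n_m}(n_m\alpha)\ge\tfrac12\sqrt{c_0n_m\alpha/2}\qquad\text{for all }\alpha\in[1/m,m].
\]
It follows that $\overline\Lambda(\alpha)^2\ge c_0\alpha/8$ for all $\alpha>0$. By \eqref{eq:ex}, $\underline\Lambda(\alpha)<\overline\Lambda(\alpha)$.

Finally, replace $V(x)$ by $V(\tau x)-\ln\tau$. This multiplies both $\underline\Lambda$ and $\overline\Lambda$ by $\tau$. The new second derivative is at least $-C_\delta\tau^2(1+\tau^2x^2)$, which is at least $-\epsilon(1+x^2)$ for small $\tau$.\qed

\end{document}
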